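# Inelasticity of two-soliton collisions in the zero-sound equation of a fully degenerate quantum plasma

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the nonlinear equation with the "zero sound" dispersion $k\exp(-k^2)$ that Lashkin proposed for short waves in a degenerate plasma. Its solitons were found numerically and appeared to collide elastically, and its integrability was left open. We prove that, apart from a countable set of velocities, no solution consists of the same two solitons before and after a collision. Solutions that approach the two solitons exponentially fast, as in the Korteweg–de Vries equation, are excluded unless both velocities have the form $\exp(\pi\sqrt r)$ with rational $r$. The equation therefore lacks the multisoliton solutions of an integrable model.

## I. INTRODUCTION

Many dispersive equations have solitary waves, but few allow them to collide without radiation. The Korteweg–de Vries (KdV) equation is the standard example: its two-soliton solution tends exponentially fast to the same two solitons as $t\to\pm\infty$. This property is hard to test numerically, because the radiation in a nonintegrable model can be very weak.

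Lashkin [1] derived an equation with the dispersion $k\exp(-2k^2/3)$ for longitudinal waves in a fully degenerate quantum plasma. He computed solitons with velocities $v>1$ and reported elastic collisions of two and three of them. He later obtained the same equation for an ultrarelativistic plasma and reported elastic collisions of four solitons [2]. Both papers ask whether the equation has exact $N$-soliton solutions and is integrable. They consider this unlikely but do not decide it.

Rigorous results on inelastic collisions are known for differential equations. Martel, Merle and Mizumachi treated the quartic KdV and Benjamin–Bona–Mahony equations when one soliton is small or the two are nearly equal [3,4]. Martel and Merle then excluded elastic collisions in the quartic KdV equation for a range of velocities by comparing the spatial tails imposed by the past and by the future [5]. Liu and Yang recently extended this to all pairs of velocities [6]. These proofs use the explicit soliton to show that a particular interaction coefficient is nonzero. No explicit soliton is known for Lashkin's equation.

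The goal of this paper is to prove that this equation has no elastic two-soliton solutions, with a countable set of possible exceptions and without a small parameter. We take the comparison of tails from Ref. [5], but the obstruction is different. The tail of one soliton contains infinitely many complex exponents $\sqrt{\ln v+2\pi in}$. An elastic collision would force all of them to be sums of finitely many fixed numbers, and this is arithmetically impossible except for special $v$.

Section II states the results. Section III treats a single soliton, Sec. IV treats collisions, and Sec. V contains the conclusions.

## II. MODEL EQUATION

We take the equation of Ref. [1] as given. Rescaling $x$ and $t$ by a common factor, which leaves velocities unchanged, brings it to the form
$$
\mathcal N(u)\equiv u_t+\partial K(u+u^2)=0,\qquad K=e^{\partial^2},\quad \partial=\partial_x. \tag{1}
$$
Here $K$ is convolution with $(4\pi)^{-1/2}e^{-x^2/4}$. We consider real solutions $u\in C(\mathbb R;L^2)$ and write $\|\cdot\|$ for the $L^2$ norm. Equation (1) is invariant under $(t,x)\to(-t,-x)$. It conserves
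$$
E=\int\Big(\frac{u^2}{2}+\frac{u^3}{3}\Big)dx,\qquad Q=\frac12\|K^{-1/2}u\|^2,
$$
and the energy norm is $\|K^{-1/2}u\|$.

We use the transform $\hat f(s)=\int e^{sx}f(x)\,dx$. The wave $e^{-sx+\Omega t}$ solves the linearized equation when $\Omega=\omega(s)\equiv se^{s^2}$. Since $\omega'$ is bounded in vertical strips,
$$
|\mathrm{Re}\,\omega(s)|\le C_\sigma|\mathrm{Re}\,s|\qquad\text{for }|\mathrm{Re}\,s|\le\sigma. \tag{2}
$$

A *soliton* with velocity $v>1$ is a nonzero real $\phi\in L^2$ such that
$$
v\phi=K(\phi+\phi^2). \tag{3}
$$
Let $\phi_1,\phi_2$ be solitons with velocities $1<v_1<v_2$. For a solution $u$ of Eq. (1) and arbitrary shifts $x_j^\pm$, put
$$
w_\pm(t,x)=u(t,x)-\sum_{j=1}^2\phi_j(x-v_jt-x_j^\pm).
$$
An elastic collision is a solution for which $w_\pm\to0$ as $t\to\pm\infty$.

**Theorem 1.** *Suppose that $\|w_\pm(t)\|\le Ce^{-\gamma|t|}$ as $t\to\pm\infty$, for some $\gamma>0$. Then $(\pi^{-1}\ln v_1)^2$ and $(\pi^{-1}\ln v_2)^2$ are both rational.*

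By the Gelfond–Schneider theorem, $e^{\pi\sqrt r}$ is transcendental for rational $r>0$. Hence no such solution exists if either velocity is algebraic. This covers every pair of the velocities quoted in Refs. [1,2].

The rate of convergence can be dropped at the cost of a less explicit exceptional set.

**Theorem 2.** *There is a countable set $Z\subset(1,\infty)$ such that, for $v_1,v_2\notin Z$, no solution satisfies $\|K^{-1/2}w_\pm(t)\|\to0$ as $t\to\pm\infty$.*

## III. SOLITON SOLUTIONS

### A. Existence and shape

The arguments of this subsection are standard; see Ref. [7] for variational existence with general kernels and Ref. [8] for moving planes. Equation (3) is equivalent to
$$
\phi=H\phi^2,\qquad H=\sum_{n\ge1}v^{-n}K^n, \tag{4}
$$
and $H$ has the symbol $h(s)=(ve^{-s^2}-1)^{-1}$. The kernels of $H$ and $H^{1/2}$ are positive combinations of Gaussians.

*A soliton exists for every $v>1$.* Maximize $\|H^{1/2}f\|_{L^3}$ over $\|f\|\le1$. By Riesz's rearrangement inequality, a maximizing sequence can be taken nonnegative, even and nonincreasing in $|x|$. The functions $H^{1/2}f$ then have the same properties and bounded Sobolev norms, so they are precompact in $L^3$. A maximizer satisfies $H^{1/2}(H^{1/2}f)^2=cf$ with $c>0$, and $\phi=c^{-1}H^{1/2}f$ solves Eq. (4).

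*Every soliton is positive, entire and exponentially decaying.* By Eqs. (3) and (4), $\phi$ is positive, lies in all Sobolev spaces, and satisfies $|\phi(x+iy)|\le Ce^{y^2/4}$. For $W=\min(e^{\sigma|x|},n)$ we have $\|WKf\|_\infty\le c_\sigma\|Wf\|_\infty$, with $c_\sigma\to1$ as $\sigma\to0$. Since $\phi\le\eta$ outside a bounded set,
$$
v\|W\phi\|_\infty\le c_\sigma(1+\eta)\|W\phi\|_\infty+C
$$
uniformly in $n$. Small $\sigma$ and $\eta$ give exponential decay of $\phi$, and Eq. (3) gives it for the derivatives.

*Up to translation, every soliton is even and nonincreasing in $|x|$.* Put $\phi^l(x)=\phi(2l-x)$. For $x>l$,
$$
(\phi-\phi^l)(x)=\int_l^\infty[H(x-y)-H(x+y-2l)]\,(\phi^2-(\phi^l)^2)(y)\,dy,
$$
and the bracket is positive. On the set $I_l=\{x>l:\phi>\phi^l\}$ this gives
$$
\|\phi-\phi^l\|_{L^2(I_l)}\le C\|\phi\|_{L^2(I_l)}\|\phi-\phi^l\|_{L^2(I_l)}.
$$
So $I_l$ is empty whenever $\|\phi\|_{L^2(I_l)}$ is small, in particular for large $l$. Let $l_0$ be the least number such that $I_l$ is empty for all $l\ge l_0$. If $\phi^{l_0}\not\equiv\phi$, then $\phi^{l_0}>\phi$ for $x>l_0$. Hence $\|\phi\|_{L^2(I_l)}\to0$ as $l\to l_0$, contradicting the choice of $l_0$.

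### B. Soliton tails

An exponential polynomial is a finite linear combination of functions $y^ne^{-sy}$ with complex $s$. Let $\mathcal E$ be the class of smooth functions $A$ with the following property. For every $R$, and at each of $\pm\infty$, $A$ equals an exponential polynomial plus a remainder that is $O(e^{-R|y|})$ with all derivatives. We call the two resulting asymptotic series the *right* and *left tails* of $A$. Let $\mathcal E_0$ be the subclass of exponentially decaying functions. Both classes are closed under products, $\partial$ and $K$, and these operations act on tails term by term.

**Lemma 1.** *Every soliton belongs to $\mathcal E_0$. Let $V=1$ or $V=1+2\phi$, and let $\mathrm{Re}\,\lambda\ne0$. If $A,A'\in L^2$ and $f=-\lambda A-vA'+\partial K(VA)$ belongs to $\mathcal E_0$, then $A\in\mathcal E_0$.*

*Proof.* Consider a function that decays exponentially with all derivatives. By a shift of the inversion contour, it has expansions to every order below $R$ exactly when its transform is meromorphic in $|\mathrm{Re}\,s|<R$, with finitely many poles and rapid decay in each closed substrip.

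The multipliers $h(s)$ and $(vs-\omega(s)-\lambda)^{-1}$ preserve this property. Indeed, they have no imaginary poles, and in each vertical strip they have finitely many poles and are bounded at infinity.

If $\phi$ decays at the rate $\sigma$ and has expansions to order $R$, then $\phi^2$ has them to order $R+\sigma$. Iterating Eq. (4) gives $\phi\in\mathcal E_0$. The function $A$ lies in all Sobolev spaces, and the same iteration applies to
$$
(vs-\omega-\lambda)\hat A=\hat f+\omega\,\widehat{(V-1)A}.\qquad\square
$$

Write the right tail of $\phi$ as $\sum_{\mu\in\Lambda}c_\mu e^{-\mu x}$, where $\mathrm{Re}\,\mu>0$ and the $c_\mu$ are nonzero polynomials. Put
$$
\kappa=\sqrt{\ln v},\qquad S=\{s\in\Lambda:\ e^{s^2}=v\}.
$$
By Eq. (3), an exponent that is not a sum of two exponents lies in $S$. So every $\mu\in\Lambda$ is a sum of elements of $S$.

Each $s\in S$ has the form $\kappa(\cosh a+i\sinh a)$, and therefore $\mathrm{Re}(ss')\ge\kappa^2$ for $s,s'\in S$. A sum $\mu$ of two or more elements thus has $\mathrm{Re}\,\mu^2\ge4\kappa^2$ and is not in $S$. The roots of $e^{s^2}=v$ are simple, so by induction all $c_\mu$ are constants. In particular $\phi=O(e^{-\kappa|x|})$. For $\mu\notin S$,
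$$
(ve^{-\mu^2}-1)c_\mu=\sum_{\mu'+\mu''=\mu}c_{\mu'}c_{\mu''},\qquad |ve^{-\mu^2}-1|\ge1-v^{-3}. \tag{5}
$$

**Lemma 2.** *The set $S$ is infinite.*

*Proof.* Suppose that $S$ is finite. We show that $\phi$ equals the sum of its tail for large $x$, and then that it is bounded in $\mathbb C$.

Let $N_R=\sum_{\mathrm{Re}\,\mu\le R}|c_\mu e^{-\mu x_0}|$. By Eq. (5), $N_R\le\eta+CN_{R-\kappa}^2$, where $\eta$ is the contribution of $S$. For large $x_0$ we have $4C\eta\le1$, and then $N_R\le2\eta$ for all $R$.

Define $g=\sum c_\mu e^{-\mu x}$ for $x>x_0$ and $g=0$ otherwise. Then $f=\phi-g$ decays faster than every exponential as $x\to+\infty$. Equation (4) gives
$$
\hat f=h\,\big[\widehat{f(\phi+g)}+\widehat{g^2}\big]-\hat g. \tag{6}
$$
This holds for $0<\mathrm{Re}\,s<\kappa$, and by meromorphic continuation for $\mathrm{Re}\,s>0$. Both $\hat g$ and $\widehat{g^2}$ have the form $e^{sx_0}\sum d_\mu/(\mu-s)$ with $\sum|d_\mu|<\infty$. Their $L^2$ norms on the line $\mathrm{Re}\,s=\sigma$ are at most
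$$
Ce^{\sigma x_0}\sum|d_\mu|\,|\sigma-\mathrm{Re}\,\mu|^{-1/2}. \tag{7}
$$

For small $\epsilon$, the inequality $|h(s)|>1/\epsilon$ places $s$ within $2\epsilon/\mathrm{Re}\,s$ of a root $\sqrt{\kappa^2+2\pi in}$. Only $O(X)$ roots have real part in $[X-1,X+2]$. So we can fix $\epsilon$ such that, for all large $X$, the bound $|h|\le1/\epsilon$ holds on the line $\mathrm{Re}\,s=\sigma$ for a set of $\sigma\in[X,X+1]$ of measure at least $1/2$. The sum in Eq. (7) has a bounded integral over $[X,X+1]$. Hence, along some sequence $\sigma\to\infty$, Eq. (6) gives
$$
\|e^{\sigma x}f\|\le C\|e^{\sigma x}f(\phi+g)\|+Ce^{\sigma x_0}.
$$
Choose $x_1>x_0$ with $C|\phi+g|\le1/2$ for $x>x_1$. Then $\|e^{\sigma x}f\|\le C'e^{\sigma x_1}$, so $f=0$ for $x>x_1$.

Since $S$ is finite, all exponents satisfy $|\arg\mu|\le\alpha$ for some $\alpha<\pi/4$. The series is then bounded in the sector $|\arg(x-x_1)|\le\pi/2-\alpha$, and so is $\phi$. By symmetry, $\phi$ is also bounded in an opposite sector. The two remaining sectors have opening less than $\pi/2$, and $\phi$ is entire of order at most two. By the Phragmén–Lindelöf and Liouville theorems $\phi$ is constant, which is impossible. $\square$

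### C. Linearized operator

This subsection is needed only for Theorem 2. Put
$$
J=K^{1/2},\qquad M=J^{-1}\phi=v^{-1}J(\phi+\phi^2),\qquad V=1+2\phi,\qquad L=v-JVJ.
$$
In the variable $m=J^{-1}u$ and the frame of the soliton, the linearized equation is $\varepsilon_t=\partial L\varepsilon$.

**Lemma 3.** *The operator $L$ has one simple negative eigenvalue, its kernel is spanned by $M'$, and the rest of its spectrum is positive and separated from zero. The number $D=\langle L^{-1}M,M\rangle$ is nonzero for every soliton whose velocity lies outside a countable set.*

*Proof.* We use total positivity, following Albert [9]. The operator $\mathcal K=V^{1/2}KV^{1/2}\ge0$ has the same nonzero spectrum as $JVJ$, and its essential spectrum is $[0,1]$. It has the eigenvalue $v$ with the odd eigenfunction $V^{1/2}\phi'$.

By the Perron–Frobenius theorem, its largest eigenvalue $\nu_0$ is simple and has a positive even eigenfunction $\Psi_0$. Let $\nu_1\ge v$ be the next eigenvalue, with eigenfunction $\Psi_1$. On antisymmetric functions, restricted to $x_1<x_2$, the operator $\mathcal K\otimes\mathcal K$ has the kernel $\det[\mathcal K(x_i,y_j)]$. This kernel is positive because $K$ is Gaussian. So the largest eigenvalue $\nu_0\nu_1$ is simple, and $\Psi_0\wedge\Psi_1$ has one sign.

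Thus $\nu_1$ is simple and $\Psi_1/\Psi_0$ is monotone. It follows that $\Psi_1$ is odd and has one sign for $x>0$. It is then not orthogonal to $V^{1/2}\phi'$, so $\nu_1=v$. This proves the first assertion.

Since $L$ is invertible on even functions, each even soliton lies on a locally unique analytic branch $M(v)$. On it, $L\partial_vM=-M$ and $dQ/dv=-D$. Suppose that $D$ vanishes identically, so that $Q$ is constant along the continuation of the branch. Even monotone solitons with bounded $Q$ are precompact in $L^4$, and $M=J(v-K)^{-1}\phi^2$. Also $\phi(0)\ge v-1$ by Eq. (3), so their limits are nonzero. The branch therefore continues to $v=\infty$, contradicting $v-1\le\phi(0)\le C\sqrt Q$.

Hence the zeros of $D$ are isolated among the even solitons $(v,M)$. They are countable because $\mathbb R\times L^2$ is separable. $\square$

For $D\ne0$ we have
$$
\langle L\varepsilon,\varepsilon\rangle\ge c\|\varepsilon\|^2-C\big(\langle\varepsilon,M'\rangle^2+\langle\varepsilon,M\rangle^2+a_+^2+a_-^2\big), \tag{8}
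$$
where $a_\pm$ are defined as follows. If $D<0$, we set $a_\pm=0$, and Eq. (8) is the standard coercivity lemma of Weinstein [10].

If $D>0$, we use the index formula of Lin and Zeng [11, Theorem 2.3]. It implies that the number of negative eigenvalues of $L$ equals $k_r+k_0$ plus a nonnegative even integer. Here $k_r$ counts the positive eigenvalues of $\partial L$, and $k_0$ counts the nonpositive directions of $L$ on the generalized kernel of $\partial L$ modulo $\ker L$. Since $D\neq0$, this generalized kernel is spanned by $M'$ and $\partial_vM$. Since $\langle L\partial_vM,\partial_vM\rangle=D>0$, we get $k_0=0$ and $k_r=1$.

Thus $\partial LY_\pm=\pm e_0Y_\pm$ with $e_0>0$ and $Y_-(x)=Y_+(-x)$. The $Y_\pm$ are null vectors of the form $\langle L\cdot,\cdot\rangle$ and are independent modulo $\ker L$. The form has index one, so it is indefinite on their span and positive, modulo $\ker L$, on the $L$-orthogonal complement. This gives Eq. (8) with $a_\pm=\langle\varepsilon,LY_\pm\rangle$.

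## IV. COLLISIONS BETWEEN SOLITONS

Put $\theta_j=x-v_jt$, $\kappa_j=\sqrt{\ln v_j}$ and $\delta=v_2-v_1$, so that $\theta_1-\theta_2=\delta t$. In Secs. IV A–D we assume the hypothesis of Theorem 1, with $\gamma<\kappa_1\delta$. The shifts are absorbed into the profiles $\phi_j$.

### A. Long-time expansion

Let $t\to+\infty$, and write $u=\Phi+w$ with $\Phi=\phi_1(\theta_1)+\phi_2(\theta_2)$. The notation $f=O_R$ means that $\|f(t)\|=O(e^{-R't})$ for every $R'<R$. Let $\chi$ be smooth, equal to $0$ for $y\le0$ and to $1$ for $y\ge1$, and put $\chi_j=\chi(\theta_j)$.

A *term of order* $\mathrm{Re}\,\lambda$ is a function of one of the forms
$$
t^ne^{-\lambda t}A(\theta_j)\quad(A\in\mathcal E_0),\qquad\quad P(t,x)e^{-\lambda t+ikx}(\chi_1-\chi_2),
$$
where $P$ is a polynomial and $k$ is real. We call the first a term *localized at $j$* and the second a *middle term*. Let $\mathcal B$ be the space of finite sums of terms of positive order. It has three properties.

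(a) A term of order $\rho$ is $O_\rho$. If a finite sum of terms is $O_R$, then its terms of order less than $R$ cancel. To see this, take the least order. The middle terms of that order must cancel in the region $\delta t/3<\theta_1<2\delta t/3$, where all other terms are exponentially smaller. The localized terms must then cancel for bounded $\theta_j$.

(b) The operators $\partial_t$ and $\partial K$ turn a term into a sum of terms of the same order. Here one uses that $[\partial K,\chi_j]$ turns $Pe^{-\lambda t+ikx}$ into localized terms. For every $R$, the product of terms of orders $\rho,\rho'\ge0$ is a sum of terms of order at least $\rho+\rho'$, plus $O_R$.

The main case is $A(\theta_1)B(\theta_2)$. Let $\alpha$ be the right tail of $A$ and $\beta$ the left tail of $B$, both truncated to decay rates at most $R/\delta$. Then
$$
AB=(A-\chi_1\alpha)\beta+\alpha\,[B-(1-\chi_2)\beta]+\alpha\beta(\chi_1-\chi_2)+O_R.
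$$
The first two summands are localized at $1$ and $2$. In the third, a wave $Pe^{-\nu\theta_1+\mu\theta_2}$ with $\mathrm{Re}\,\nu=\mathrm{Re}\,\mu$ gives a middle term. If $\mathrm{Re}\,\nu>\mathrm{Re}\,\mu$, its products with $\chi_1$ and $\chi_2$ are localized. In the opposite case the same is true with $1-\chi_1$ and $1-\chi_2$. Products involving middle terms are handled in the same way.

(c) The only decaying solution of $r_t+\partial Kr=f$ is
$$
\mathcal Df=-\int_t^\infty e^{(t'-t)\partial K}f(t')\,dt'.
$$
The group $e^{t\partial K}$ is unitary, so $\mathcal D$ preserves $O_R$ for $R>0$. It also maps $\mathcal B$ into $\mathcal B$. For localized terms this follows from Lemma 1 with $V=1$, starting from the highest power of $t$. For a middle term, first solve the equation without the cutoffs, which is possible because $\lambda\ne ike^{-k^2}$. Restoring the cutoffs leaves localized terms.

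**Lemma 4.** *For every $R$ there is $b\in\mathcal B$ with $w=b+O_R$.*

*Proof.* This holds for $R=\gamma$ with $b=0$. Suppose that $r=w-b=O_R$ with $R\ge\gamma$. We increase $R$ by a fixed $\eta>0$.

By (a), $b=O_\gamma$. Using (b) and the boundedness of $\partial K:L^1\to L^2$, we find
$$
r_t+\partial K[(1+2\Phi)r]=-\mathcal N(\Phi+b)-\partial K[(w+b)r]\ \in\ \mathcal B+O_{R+\gamma}.
$$
As in Faddeev's treatment of multiple scattering [12], we split
$$
r=r_0+r_1+r_2,\qquad r_j=-\mathcal D\,\partial K(2\phi_jr)\quad(j=1,2).
$$
By (a) and (c), $r_0=b_0+O_{R+\gamma}$, where $b_0\in\mathcal B$ has only terms of order at least $R$.

Fix a small $\sigma<\kappa_1$. By Eq. (2), the free group grows at most like $e^{C\sigma|t|}$ in the norms with weights $e^{\pm\sigma\theta_j}$. We take $C\sigma<\gamma$ and $\eta=\sigma\delta<\gamma$. Then $e^{\sigma|\theta_j|}r_j=O_R$, and so $\phi_jr_i=O_{R+\eta}$ for $\{i,j\}=\{1,2\}$.

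Also, $\phi_jb_0$ is a sum of terms localized at $j$, plus $O_{R+\eta}$. To see this, replace each function of $\theta_i$ by the part of its tail facing soliton $j$ with decay rate less than $\sigma$. Hence
$$
\partial_tr_j+\partial K[(1+2\phi_j)r_j]=f_j+O_{R+\eta}, \tag{9}
$$
where $f_j$ is a sum of terms localized at $j$ of order at least $R$.

In the frame of soliton $j$, the generator $v_j\partial-\partial K(1+2\phi_j)$ is a skew-adjoint operator plus a compact one. Its group therefore has essential growth bound zero in both time directions [13, Secs. IV.2 and V.3]. So $L^2$ is the sum of two invariant subspaces: a finite-dimensional one, and one on which the backward group is $O(e^{\gamma|t|/2})$.

On the first subspace, Eq. (9) is an ordinary differential equation with constant coefficients. On the second we integrate from $t=+\infty$. We obtain $r_j=b_j+O_{R+\eta}$. Here $b_j$ is an exponential polynomial in $t$, with coefficients in the domain of the generator, that solves Eq. (9) with right side $f_j$.

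Since $b_j=O_R$, all its decay rates are at least $R$. Lemma 1, applied from the highest power of $t$ downward, shows that its coefficients lie in $\mathcal E_0$. Thus $r\in\mathcal B+O_{R+\eta}$. $\square$

### B. Matching of the tails

By Lemma 4 and (a), $u$ has a unique asymptotic series of terms, with finitely many below each order. In this series, replace every function of $\theta_2$ by its left tail, and call the result $U_1^+$. Replacing instead every function of $\theta_1$ by its right tail gives $U_2^+$. These formal series have the form
$$
U_j^+=\phi_j(\theta_j)+\sum_{\mathrm{Re}\,\lambda\ge\gamma}e^{-\lambda t}A_{j\lambda}(t,\theta_j). \tag{10}
$$
Each $A_{j\lambda}$ is a polynomial in $t$ with coefficients in $\mathcal E$, and only finitely many $\lambda$ have real part below a given bound.

For every $R$, a truncation of $U_j^+$ differs from $u$ by $e^{C|\theta_j|}O_R$, where $C$ depends on $R$. Insert this into Eq. (1), test against a compactly supported function of $\theta_j$, integrate in time and compare coefficients. This shows that $U_j^+$ is a formal solution.

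Taking the right or left tails of all coefficients in Eq. (10) gives the *tails of $U_j^+$*. They are formal solutions composed of waves $P(t,x)e^{-sx+\Omega t}$.

**Lemma 5.** *The right tail of $U_1^+$ equals the left tail of $U_2^+$. For each $\sigma$, the right tail of $U_2^+$ has finitely many waves with $\mathrm{Re}\,s\le\sigma$. For each fixed $t$, it is the asymptotic series of $u(t,x)$ as $x\to+\infty$. The corresponding statements hold for the left tail of $U_1^+$ as $x\to-\infty$.*

*Proof.* The two tails in the first statement are the same sum. It consists of the right tails of the terms localized at $1$, the left tails of the terms localized at $2$, and the middle terms without their cutoffs.

Every wave in the right tail of $U_2^+$ comes from a localized term or a soliton, so it has $\mathrm{Re}\,s>0$. With $\lambda=v_2s-\Omega$, it has either $\mathrm{Re}\,\lambda\ge\gamma$, or $\lambda=0$ and $\mathrm{Re}\,s\ge\kappa_2$. If its exponent $(s,\Omega)$ is not a sum of two others, then $\Omega=\omega(s)$. So every exponent is a finite sum of exponents with $\Omega=\omega(s)$. By Eq. (2), the waves with $\mathrm{Re}\,s\le\sigma$ have bounded $\mathrm{Re}\,\lambda$, and there are finitely many of them.

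Let $\beta$ be their sum, and put $r=u-\chi_2\beta$. Then
$$
r_t+\partial K[(1+u+\chi_2\beta)r]=-\mathcal N(\chi_2\beta).
$$
The function $\mathcal N(\beta)$ contains only waves with $\mathrm{Re}\,s>\sigma$, so $\|e^{\sigma\theta_2}\mathcal N(\chi_2\beta)\|$ stays bounded as $t\to+\infty$. By Lemma 4, for every $R$ we can write $r=r'+O_{R+1}$ with $\|e^{\sigma\theta_2}r'\|$ bounded.

With the weight $W=\min(e^{\sigma x},e^{\sigma X})$, the operator $\partial K$ is bounded from weighted $L^1$ and $L^2$ to weighted $L^2$, uniformly in $X$. Gronwall's inequality, applied backward from a time $T$ to the fixed time $t$, gives
$$
\|Wr(t)\|\le C_R\,e^{C'T}(1+e^{\sigma X-RT}),
$$
where $C'$ does not depend on $R$ or $X$. Choose $R\ge2C'$ and $T=\sigma X/R$. Then $\|r(t)\|_{L^2(X,\infty)}\le Ce^{-\sigma X/2}$. Since $\sigma$ is arbitrary, the series is asymptotic to $u$ in this norm. The left tail is treated in the same way. $\square$

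Applying these results to $u(-t,-x)$ gives series $U_j^-$ for $t\to-\infty$, when the slow soliton is on the right. The asymptotic series of $u$ as $x\to+\infty$ is unique. Therefore
$$
\begin{aligned}
\text{left tail of }U_1^-&=\text{right tail of }U_2^-,\\
\text{right tail of }U_1^-&=\text{right tail of }U_2^+,\\
\text{left tail of }U_2^+&=\text{right tail of }U_1^+.
\end{aligned} \tag{11}
$$
The second relation links the past to the future, and it is where elasticity enters.

### C. Scattering of a steep tail by a soliton

We now show that a sufficiently steep exponential wave cannot pass through a soliton without reflection.

**Lemma 6.** *Let $0<\epsilon<\kappa_1/2$. There is $\sigma_0$ with the following property. Suppose that $\mathrm{Re}\,\mu>\sigma_0$, $a\in\mathcal E$ and $a'=O(e^{-\epsilon|y|})$. If $z=e^{-\mu\theta_2}a(\theta_1)$ solves*
$$
z_t+\partial K[(1+2\phi_1)z]=0, \tag{12}
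$$
*then $a=0$. The same holds with the indices $1$ and $2$ interchanged.*

*Proof.* Equation (12) reads
$$
(\mu v_2-v_1\partial)a=\omega(\mu-\partial)(a+2\phi_1a).
$$
Put $a_0=a(-\infty)$ and $\tilde a=a-a_0$. Letting $y\to-\infty$ gives $(\mu v_2-\omega(\mu))a_0=0$.

Let $G(q)$ be the transform of $\tilde a$ and $F(q)$ that of $2\phi_1a$. Then $F$ is holomorphic for $|\mathrm{Re}\,q|<\kappa_1$. The function $G$ is defined for $-\epsilon<\mathrm{Re}\,q<0$, and $qG$ extends holomorphically to $|\mathrm{Re}\,q|<\epsilon$. The equation becomes
$$
G=e^{\zeta}(G+F),\qquad \zeta(q)=(\mu+q)^2+\ln\frac{\mu+q}{\mu v_2+v_1q}. \tag{13}
$$
So $F$ vanishes at every $q\ne0$ of the strip $|\mathrm{Re}\,q|<\epsilon$ at which $\zeta\in2\pi i\mathbb Z$.

For large $\sigma=\mathrm{Re}\,\mu$ we have $\mathrm{Re}\,\zeta'\ge\sigma$ in this strip, and hence $|\zeta(q)-\zeta(q')|\ge\sigma|q-q'|$. The image of a disc of radius $\varrho$ about $q$ therefore contains the disc of radius $\sigma\varrho$ about $\zeta(q)$. All constants below are independent of $\mu$ and $a$.

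On the line $\Gamma=\{\mathrm{Re}\,q=-\epsilon/2\}$ define
$$
d(q)=\mathrm{dist}(\zeta(q),2\pi i\mathbb Z),\qquad F^*(q)=\max_{|q'-q|\le\epsilon/4}\big(|F(q')|+|F'(q')|\big).
$$
We claim that $|F|\le CdF^*/\sigma$ on $\Gamma$. If $d<\sigma\epsilon/4$, then $F$ has a zero within $d/\sigma$ of $q$, which gives the bound. Otherwise the bound is trivial. Since $|\sinh(\zeta/2)|\ge cd$, Eq. (13) gives
$$
|G|\,|G+F|=\frac{|F|^2}{4|\sinh(\zeta/2)|^2}\le C\,\frac{(F^*)^2}{\sigma^2}\qquad\text{on }\Gamma. \tag{14}
$$

Put $N=\|e^{-\epsilon y/2}\tilde a\|$. Cauchy's estimates and Plancherel's theorem bound the $L^2$ and $L^\infty$ norms of $F^*$ on $\Gamma$ by
$$
C\|e^{\epsilon|y|}\phi_1a\|\le C(|a_0|+N).
$$
By Parseval's identity and Eq. (14),
$$
\Big|\int e^{-\epsilon y}\big[(1+2\phi_1)|\tilde a|^2+2a_0\phi_1\overline{\tilde a}\,\big]dy\Big|\le C\,\frac{(|a_0|+N)^2}{\sigma^2}.
$$
Because $\phi_1>0$, this gives $N\le C|a_0|$ for large $\sigma$. In particular, $a=0$ if $a_0=0$.

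It remains to exclude a sequence of solutions with $a_0=1$ and $\sigma\to\infty$. Along it, $N$ is bounded and $F$ is locally bounded in $|\mathrm{Re}\,q|<\epsilon$. Now $e^{\zeta(0)}=1$. So for each fixed integer $n\ne0$ and large $\sigma$, $F$ has a zero $q_n$ with $\zeta(q_n)=\zeta(0)+2\pi in$ and $|q_n|\le2\pi|n|/\sigma$. By the theorems of Montel and Hurwitz, $F\to0$ locally uniformly.

Equation (14) then gives $G\to0$ locally uniformly on $\Gamma$. Hence $e^{-\epsilon y/2}\tilde a\to0$ weakly in $L^2$, and
$$
F(0)=2\int\phi_1(1+\tilde a)\,dy\ \to\ 2\int\phi_1\,dy>0.
$$
This contradicts $F\to0$. The order of the velocities was not used. $\square$

### D. Proof of Theorem 1

Substituting $t=(\theta_1-\theta_2)/\delta$, we write
$$
U_1^-=\phi_1(\theta_1)+\sum_{\mu\in\Sigma}e^{-\mu\theta_2}\sum_n\theta_2^n\,a_{\mu n}(\theta_1),\qquad a_{\mu n}\in\mathcal E.
$$
Here $\Sigma$ is the set of exponents that actually occur. They satisfy $\mathrm{Re}\,\mu\ge\gamma/\delta$, and only finitely many have real part below a given bound.

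Consider a wave $Pe^{-\nu\theta_1-\mu\theta_2}$ in the right tail of $U_2^\pm$. By Eq. (10), either $\pm\mathrm{Re}\,\nu\ge\gamma/\delta$, or the wave belongs to the tail of $\phi_2$. In the second case $\nu=0$ and $P$ is constant.

The first two relations in Eq. (11) now have two consequences. First, $\Sigma$ contains the set $S$ of the soliton $\phi_2$. Second, every $a_{\mu n}$ tends to constants at $\pm\infty$, with $a_{\mu n}'=O(e^{-\epsilon|y|})$ for one fixed $\epsilon<\min(\gamma/\delta,\kappa_1/2)$.

Suppose that $\mu\in\Sigma$ is not a sum of two elements of $\Sigma$. Then its term in $U_1^-$ solves the linear equation (12). So does $e^{-\mu\theta_2}a_{\mu n}(\theta_1)$ for the highest $n$ that occurs. Lemma 6 gives $\mathrm{Re}\,\mu\le\sigma_0$, so there are only finitely many such $\mu$. Every element of $\Sigma$ is a sum of them. Hence $S$ spans a finite-dimensional vector space over $\mathbb Q$.

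Put $\xi=\ln v_2/(2\pi i)$. By Lemma 2, $S$ consists of the numbers $\sqrt{2\pi i(\xi+n)}$ for infinitely many integers $n$. The corresponding roots $\sqrt{\xi+n}$ therefore lie in one finite extension of $\mathbb Q(\xi)$.

If $\xi$ were transcendental, the $\xi+n$ would be distinct primes of $\mathbb Q[\xi]$. Their square roots would give infinitely many different quadratic subextensions, which is impossible. So $\xi$ is algebraic, and the roots lie in a Galois number field.

If $\xi$ had three distinct conjugates $\xi_1,\xi_2,\xi_3$, the elliptic curve
$$
y^2=(n+\xi_1)(n+\xi_2)(n+\xi_3)
$$
would have infinitely many points over that field with $n\in\mathbb Z$. Siegel's theorem [14, Chap. IX] says that an elliptic curve over a number field has only finitely many points with integral abscissa. So $\xi$ has degree at most two. Its complex conjugate is $-\xi$, and therefore $\xi^2=-(\ln v_2)^2/(4\pi^2)$ is rational.

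The same argument, applied to $U_2^+$ with the last two relations in Eq. (11), gives the statement for $v_1$. $\square$

### E. Proof of Theorem 2

Let $Z$ be the union of the countable set of Lemma 3 and the numbers $e^{\pi\sqrt r}$ with rational $r>0$. By Theorem 1 and symmetry, it suffices to show that $\|K^{-1/2}w_+\|\to0$ implies exponential decay. We adapt the localized energy method of Martel [15] and Combet [16]. Below, $t$ is large and $\gamma>0$ may decrease from line to line.

Let $m=J^{-1}u$, so that $m_t+\partial J(u+u^2)=0$. By the implicit function theorem,
$$
m=\sum_jM_j(x-y_j(t))+\varepsilon,\qquad\langle\varepsilon,M_j'\rangle=0,
$$
with $\|\varepsilon\|\to0$ and $y_j-v_jt\to x_j^+$. From now on, objects with index $j$ are centered at $y_j$. Differentiating the orthogonality conditions gives
$$
|\dot y_j-v_j|\le C(\|\varepsilon\|+e^{-\gamma t}). \tag{15}
$$

Put $\bar v=(v_1+v_2)/2$, $\psi=\frac12[1+\tanh\sigma(x-\bar vt)]$ and $\rho=\sqrt{\psi_x}$, and define
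$$
Q_\psi=\frac12\int\psi m^2dx,\qquad E_\psi=\int\psi\Big(\frac{u^2}{2}+\frac{u^3}{3}\Big)dx.
$$
The identity $\psi(x)-\psi(y)=\rho(x)\rho(y)\,\sigma^{-1}\sinh\sigma(x-y)$ shows that $[\psi,\partial K]=\rho T\rho$, where $T$ is a symmetric convolution. A similar formula holds for $[\psi,\partial J]$. As $\sigma\to0$, $T$ tends in norm to the Fourier multiplier $(2k^2-1)e^{-k^2}$, which has norm one. Direct differentiation gives
$$
\begin{aligned}
\dot Q_\psi&=-\tfrac12\langle(\bar v+T)\rho m,\rho m\rangle+O(\|\rho m\|\,\|\rho u^2\|),\\
\dot E_\psi&=-\tfrac12\langle(\bar v+T)\rho u,\rho u\rangle+O(\|\rho m\|\,\|\rho u^2\|).
\end{aligned} \tag{16}
$$
Moreover, $\|\rho u-J\rho m\|\le C\sigma\|\rho m\|$. Since $\rho$ is concentrated between the solitons, $\|\rho u^2\|\le o(1)\|\rho m\|+Ce^{-\gamma t}$.

Fix $\alpha\in(0,1)$ so small that $\tilde v=(v_1-\alpha v_2)/(1-\alpha)>1$, and set
$$
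\mathcal F=v_1Q-E-(1-\alpha)(\tilde vQ_\psi-E_\psi).
$$
For small $\sigma$ the multiplier $(\bar v+T)(\tilde v-K)$ is uniformly positive. Hence Eq. (16) gives
$$
\mathcal F(t)-\mathcal F(\infty)\le-c\int_t^\infty\|\rho m\|^2dt'+Ce^{-\gamma t}. \tag{17}
$$

The functional $\mathcal F$ is $v_1Q-E$ localized by $1-\psi$, plus $\alpha(v_2Q-E)$ localized by $\psi$. Each $M_j$ is a critical point of $v_jQ-E$. With $\varepsilon_1=\sqrt{1-\psi}\,\varepsilon$ and $\varepsilon_2=\sqrt\psi\,\varepsilon$, we therefore have
$$
\mathcal F(t)-\mathcal F(\infty)=\tfrac12\langle L_1\varepsilon_1,\varepsilon_1\rangle+\tfrac\alpha2\langle L_2\varepsilon_2,\varepsilon_2\rangle+O(\sigma\|\varepsilon\|^2)+O(e^{-\gamma t}). \tag{18}
$$

Equations (17) and (18) bound $\int_t^\infty\|\rho m\|^2dt'$ by $C(\|\varepsilon\|^2+e^{-\gamma t})$. By Eq. (16), the same bound holds for $|Q_\psi(t)-Q_\psi(\infty)|$. Expanding $Q_\psi$ and the conserved quantity $Q$, we get
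$$
|\langle\varepsilon,M_j\rangle|\le C(\|\varepsilon\|^2+e^{-\gamma t}),\qquad j=1,2.
$$
Now apply Eq. (8) to $\varepsilon_1$ and $\varepsilon_2$ in Eq. (18), and fix $\sigma$ small. Together with Eq. (17) this gives
$$
\|\varepsilon\|\le C(|\mathbf a|+e^{-\gamma t}), \tag{19}
$$
where the vector $\mathbf a$ collects the projections $a_\pm=\langle\varepsilon,LY_\pm\rangle$ for the solitons with $D>0$, if there are any.

The equation for $\varepsilon$, with Eqs. (15) and (19) and $LM'=0$, yields
$$
\dot a_\pm=\mp e_0a_\pm+o(|\mathbf a|)+O(e^{-\gamma t}).
$$
The linear part is hyperbolic and $\mathbf a\to0$, so $\mathbf a$ decays exponentially. By Eqs. (19) and (15), so do $\varepsilon$ and $y_j-v_jt-x_j^+$. Thus $w_+$ decays exponentially, and likewise $w_-$. Theorem 1 now gives $v_1,v_2\in Z$, contrary to the assumption. $\square$

## V. CONCLUSIONS

The zero-sound equation (1) has solitons for every $v>1$. Apart from a countable set of velocities, two of them cannot collide with a phase shift as the only result. The equation therefore does not have the family of exact multisoliton solutions that characterizes integrable equations of the KdV type, and in this sense the question of Refs. [1,2] has a negative answer. Lemma 2 also shows that the soliton tail is not a series in one exponential, as it would be for the usual one-soliton solution of the Hirota form suggested in Ref. [2].

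We have not excluded the exceptional velocities, and we have not treated collisions of three or more solitons. The proof gives no lower bound on the inelastic effect, so it is consistent with that effect being too small to see in the published simulations.

## DATA AVAILABILITY

This work is analytical and involves no data or simulations.

## REFERENCES

1. V. M. Lashkin, Phys. Plasmas **27**, 102302 (2020); arXiv:2103.06082.
2. V. M. Lashkin, "Short-wavelength soliton in ultrarelativistic electron-positron-ion plasmas," arXiv:2105.08569.
3. Y. Martel and F. Merle, Ann. of Math. **174**, 757 (2011); see also arXiv:0910.3204 and arXiv:0911.0932.
4. Y. Martel, F. Merle and T. Mizumachi, "Description of the inelastic collision of two solitary waves for the BBM equation," arXiv:0803.4020.
5. Y. Martel and F. Merle, Int. Math. Res. Not. **2015**, 688; arXiv:1409.7876.
6. B. Liu and B. Yang, "Nonexistence of pure 2-solitons for the quartic generalized Korteweg–de Vries equation," arXiv:2612.50125.
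7. M. Herrmann and K. Matthies, "Nonlinear and nonlocal eigenvalue problems," arXiv:1911.06018.
8. W. Chen, C. Li and B. Ou, Comm. Pure Appl. Math. **59**, 330 (2006).
9. J. P. Albert, Comm. Partial Differential Equations **17**, 1 (1992); see also J. Albert and S. Levandosky, arXiv:2603.23876.
10. M. I. Weinstein, SIAM J. Math. Anal. **16**, 472 (1985).
11. Z. Lin and C. Zeng, Mem. Amer. Math. Soc. **275**, no. 1347 (2022).
12. L. D. Faddeev, Sov. Phys. JETP **12**, 1014 (1961).
13. K.-J. Engel and R. Nagel, *One-Parameter Semigroups for Linear Evolution Equations* (Springer, 2000).
14. J. H. Silverman, *The Arithmetic of Elliptic Curves*, 2nd ed. (Springer, 2009).
15. Y. Martel, Amer. J. Math. **127**, 1103 (2005).
16. V. Combet, "Multi-soliton solutions for the supercritical gKdV equations," arXiv:1002.2354.
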